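\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fz{{\mathfrak z}}
\def\ii{\sqrt{-1}\,}
\let\lra=\longrightarrow

\title[Twist vector fields and top Chern classes]{Twist vector fields and
the top Chern classes of the moduli of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Fix a smooth complex projective curve $Y$ of genus $g\ge 2$ and coprime
integers $r\ge 2$ and $d$. The stable vector bundles of rank $r$ and
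degree $d$ on $Y$ are parameterized by a smooth projective variety
$M_{r,d}(Y)$, whose dimension is $r^2(g-1)+1$. Its Chern classes, taken
in cohomology, vanish well before this dimension is reached:
\begin{equation}\label{NR}
c_i(M_{r,d}(Y))=0\qquad\text{for } i>r(r-1)(g-1).
\end{equation}
Newstead and Ramanan conjectured this for $r=2$, and Earl and Kirwan
\cite[\S5]{EK} proposed the general bound on the evidence of computer
calculations. We give a short proof of \eqref{NR} by writing down
linearly independent vector fields.

The rank $2$ case was settled by Gieseker \cite{Gie}, who degenerated
$Y$ to a nodal curve, and again by Zagier \cite{Zag}, who computed
intersection numbers. Kiem and Li \cite{KL} carried the degeneration
method over to rank $3$ and proved that $c_i(M_{3,d}(Y))=0$ for
$i>6g-5$. Their argument requires an explicit description of four flips
and a computer-assisted calculation. Teleman and Woodward
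\cite{TW1,TW2} then proved \eqref{NR} in every rank, along with its
analogue for other reductive groups. They pair the $K$-theoretic Chern
classes with the Atiyah--Bott generators and transfer the pairing to the
stack of all bundles by a vanishing theorem for local cohomology. There
they evaluate it by their index formula, as a sum over the solutions of
a system of equations on the maximal torus. Finally they control this
sum in a limit where the solutions collide.

The proof below uses no degeneration, no generators of the cohomology
and no formula for indices or intersection numbers. By the theorem of
Narasimhan and Seshadri, $M=M_{r,d}(Y)$ is the space of solutions of
\begin{equation}\label{relation}
\prod_{i=1}^g A_iB_iA_i^{-1}B_i^{-1}=\zeta,\qquad A_i,B_i\in U(r),
\end{equation}
modulo conjugation, where $\zeta$ is a primitive $r$-th root of unity.
The left side does not change when $B_i$ is multiplied on the right by a
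matrix commuting with $A_i$. Rotating the eigenlines of the $A_i$
therefore gives $gr$ independent tangent vectors to the space of
solutions, and these are isotropic for the symplectic form. Independent
isotropic vectors remain independent over $\CC$, so one expects them to
kill Chern classes.

Two things stand in the way. First, a combination of these vectors may
be tangent to a conjugation orbit, and the orbit directions form a
nontrivial bundle on $M$. We therefore replace $\zeta$ in
\eqref{relation} by a nearby diagonal matrix $t$ with distinct
eigenvalues. The symmetry group shrinks to a torus of dimension $r-1$,
whose orbit directions form a \emph{trivial} bundle, and the quotient
$F_t$ is a flag bundle over $M$. Second, the eigenlines of $A_i$ are
unordered, and are not determined when eigenvalues coincide. We
therefore make them part of the data. This gives a manifold $\hat F_t$
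with a map to $F_t$ of nonzero degree:
$$
\xymatrix@C=6pc{
\hat F_t\ar[r]^{\text{degree }(r!)^g} &
F_t\ar[r]^{\text{flag bundle}} & M.}
$$
On $\hat F_t$ we get $gr$ everywhere independent sections of the
pull-back of $TF_t\oplus\CC^{r-1}$. Hence the top $gr-(r-1)$ rational
Chern classes of $F_t$ vanish, and the same follows for $M$ by
integration along the fibers. The outcome is as follows.

\begin{theo}\label{main}
The class $c_i(M_{r,d}(Y))\in H^{2i}(M_{r,d}(Y);\ZZ)$ is zero whenever
$i>r(r-1)(g-1)$. In particular, the Chern classes $c_i$ of $M_{3,1}(Y)$
and of $M_{3,2}(Y)$ are zero for $i>6g-6$.
\end{theo}

This contains the theorem of Kiem and Li, together with the vanishing of
$c_{6g-5}$ that they expected. The statement is already covered by
\cite{TW1,TW2}; our contribution is the proof. Besides textbook
topology, it relies on the Narasimhan--Seshadri theorem and, only to
pass from $\QQ$ to $\ZZ$, on the absence of torsion in $H^*(M;\ZZ)$.

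Several ingredients have a history. The deformations of the $B_i$ are
Goldman's twist flows \cite{Gol2}, which Jeffrey and Weitsman \cite{JW}
turned into torus actions on dense open subsets of moduli spaces.
Weitsman \cite{Wei} and Gamse and Weitsman \cite{GW} proved vanishing
theorems on the $SU(r)$ version of $F_t$ by means of explicit sections.
Theirs are sections of line bundles, given by matrix entries, and
concern the analogue of Newstead's conjecture on Pontryagin classes. The
reduction to full flags through the Euler characteristic of the fiber
occurs, in $K$-theory, in \cite[\S2]{TW1}. The step that we have not
found in the literature is to make the twist vectors global by a map of
nonzero degree and to use them as sections of $TF_t\oplus\CC^{r-1}$.

Section 1 recalls the symplectic form on spaces of unitary
representations. In Section 2 we compare the Chern classes of $F_t$ with
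those of $M$. The manifold $\hat F_t$ and the sections are constructed
in Section 3, and the theorem is deduced in Section 4.

\section{Unitary representations and the symplectic form}

This section fixes the notation and collects what we need about the
symplectic form. The material is standard (see \cite{AB,Gol1,GHJW}), but
we include the short proofs.

\subsection{The space of representations}

Let $G=U(r)$, let $T$ be the subgroup of diagonal matrices and let $Z$
be the subgroup of scalars. Their Lie algebras are $\fg$, $\ft$ and
$\fz$. We give $\fg$ the invariant inner product
$\langle\xi,\eta\rangle=-\tr(\xi\eta)$.

Let $S$ be the complement of an open disk in $Y$, and let
$y\in\partial S$. Choose loops $a_1,b_1,\dots,a_g,b_g$ at $y$ that cut
$S$ into a polygon with oriented boundary
$$
a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}\,\delta^{-1},
$$
where $\delta$ runs once around $\partial S$. The group
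$\pi=\pi_1(S,y)$ is free on the $a_i$ and $b_i$. Writing
$A_i=\rho(a_i)$ and $B_i=\rho(b_i)$, we identify $X=\Hom(\pi,G)$ with
$G^{2g}$. Define
$$
\mu:X\lra SU(r),\qquad
\mu(\rho)=\rho(\delta)=\prod_{i=1}^gA_iB_iA_i^{-1}B_i^{-1},
$$
and put $R_t=\mu^{-1}(t)$. The map $\mu$ is equivariant under
conjugation by $G$.

We record a tangent vector $\dot\rho\in T_\rho X$ by the cocycle
$u:\pi\to\fg$ given by $u(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$.
Then $d\mu(u)=u(\delta)$, and the vectors tangent to the $G$-orbit are
the coboundaries
$$
u_\xi(\gamma)=\xi-\Ad_{\rho(\gamma)}\xi,\qquad \xi\in\fg .
$$
Let $\fg_\rho$ be the flat bundle on $S$ with monodromy $\Ad\rho$. Then
$T_\rho X=H^1(S,y;\fg_\rho)$, and its quotient by the coboundaries is
$H^1(S;\fg_\rho)$. The exact sequence of the triple $(S,\partial S,y)$
reads
\begin{equation}\label{triple}
0\lra H^1(S,\partial S;\fg_\rho)\lra T_\rho X
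\overset{d\mu}{\lra}\fg\lra H^2(S,\partial S;\fg_\rho)\lra 0 .
\end{equation}

\begin{lemm}\label{smooth}
Let $U\subset SU(r)$ be the set of $t$ such that every $\rho\in R_t$ is
irreducible. Then $U$ is open and contains the scalar $\zeta$ for every
primitive $r$-th root of unity $\zeta$. The map $\mu:\mu^{-1}(U)\to U$
is a proper submersion, and $G/Z$ acts freely on $\mu^{-1}(U)$.
\end{lemm}

\begin{proof}
The reducible representations form a compact set, since $X$ and the
Grassmannians of $\CC^r$ are compact. So $U$ is open. If
$\rho\in R_\zeta$ preserves a subspace of dimension $k$, then taking
determinants on that subspace gives $\zeta^k=1$. Hence $k=0$ or $r$, and
$\zeta\in U$.

Let $\rho$ be irreducible. By Schur's lemma its stabilizer is $Z$, and
$H^0(S;\fg_\rho)=\fz$. By Poincar\'e duality
$H^2(S,\partial S;\fg_\rho)$ has dimension one. So \eqref{triple} shows
that $d\mu$ has rank $r^2-1=\dim SU(r)$ at $\rho$. Properness holds
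because $X$ is compact.
\end{proof}

\subsection{The intersection form}

Put $K_\rho=\ker d\mu_\rho=H^1(S,\partial S;\fg_\rho)$. Given
$u,v\in K_\rho$, represent them by closed $\fg_\rho$-valued $1$-forms
$\alpha,\beta$ that vanish near $\partial S$, and define
$$
\omega(u,v)=\int_S\langle\alpha\wedge\beta\rangle .
$$
For $0\le k\le 4g$, let $w_k\in\pi$ be the product of the first $k$
letters of the word
$a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}$. Thus $w_0=1$ and
$w_{4g}=\delta$.

\begin{lemm}\label{form}
(a) The kernel of the alternating form $\omega$ on $K_\rho$ consists of
the $u_\xi$ for which $\xi$ commutes with $\mu(\rho)$.
\newline
(b) For $u,v\in K_\rho$ we have
\begin{equation}\label{area}
\omega(u,v)=\frac12\sum_{k=1}^{4g}
\Bigl(\langle u(w_{k-1}),v(w_k)\rangle
-\langle u(w_k),v(w_{k-1})\rangle\Bigr).
\end{equation}
In particular, $\omega$ is the restriction of a smooth $G$-invariant
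$2$-form on $X$.
\end{lemm}

\begin{proof}
The same integral defines a perfect pairing between $H^1(S;\fg_\rho)$
and $H^1(S,\partial S;\fg_\rho)$, by Poincar\'e duality. So the kernel
of $\omega$ is the kernel of $K_\rho\to H^1(S;\fg_\rho)$. It consists of
the coboundaries $u_\xi$ with $u_\xi(\delta)=0$, which proves (a).

Part (b) is a version of Riemann's bilinear relation. On the universal
cover of $S$, with base point $\tilde y$, write $\alpha=df$ and
$\beta=dh$ with $f(\tilde y)=h(\tilde y)=0$. Then
\begin{equation}\label{rule}
f(\gamma z)=u(\gamma)+\Ad_{\rho(\gamma)}f(z),\qquad
h(\gamma z)=v(\gamma)+\Ad_{\rho(\gamma)}h(z)
\end{equation}
for $\gamma\in\pi$. Let $P$ be the lift of our polygon with vertices
$w_k\tilde y$. At these vertices $f$ and $h$ take the values $u(w_k)$
and $v(w_k)$. By Stokes' theorem,
$\omega(u,v)=\int_{\partial P}\langle f,dh\rangle$.

The side over $\partial S$ contributes nothing. The other sides come in
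pairs $e$, $\gamma e$, traversed in opposite directions. By
\eqref{rule}, such a pair contributes
$-\langle u(\gamma),\Ad_{\rho(\gamma)}\int_e dh\rangle$. Parameterize
the sides by lifting parameterizations of the loops, and replace $f$ and
$h$ on each side by the affine functions with the same end values. These
still satisfy \eqref{rule} on paired sides, and $\int_e dh$ is
unchanged, so the integral over $\partial P$ is unchanged. The $k$-th
side now contributes
$$
\tfrac12\bigl\langle u(w_{k-1})+u(w_k),\,v(w_k)-v(w_{k-1})\bigr\rangle .
$$
In the sum over $k$ the terms $\langle u(w_k),v(w_k)\rangle$ telescope
to zero, since $u(w_0)=u(w_{4g})=0$. What remains is \eqref{area}.
\end{proof}

\subsection{Stable bundles}

If $\mu(\rho)$ is a scalar, then $\fg_\rho$ extends to a flat bundle on
$Y$. Extension of forms by zero identifies the quotient of $K_\rho$ by
the coboundaries with $H^1(Y;\fg_\rho)$. We use the Narasimhan--Seshadri
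theorem in the following form.

\begin{theo}[{\cite{NS}; see also \cite[\S\S6--9]{AB}}]\label{NSthm}
For a suitable primitive $r$-th root of unity $\zeta$ there is a
diffeomorphism $R_\zeta/G\to M$, $[\rho]\mapsto E_\rho$. The holomorphic
bundle $\End E_\rho$ is the one underlying the flat bundle
$\fg_\rho\otimes\CC$, and the derivative of the diffeomorphism is, up to
sign,
$$
H^1(Y;\fg_\rho)\lra H^1(Y,\End E_\rho),\qquad
[\alpha]\longmapsto[\alpha^{0,1}].
$$
\end{theo}

We fix this $\zeta$ and identify $M$ with $R_\zeta/G$. By Lemma
\ref{form}, $\omega$ descends to a $2$-form $\omega_M$ on $M$. Since
$(*\alpha)^{0,1}=\ii\alpha^{0,1}$, the complex structure $J_M$ of $M$
acts on harmonic representatives as the Hodge star. As
$\int_Y\langle\alpha\wedge*\alpha\rangle=\|\alpha\|^2$, we obtain
\begin{equation}\label{positive}
\omega_M(v,J_Mv)>0\qquad\text{for all nonzero } v\in TM .
\end{equation}

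\section{The flag bundle}

In this section we move $\zeta$ to a nearby diagonal matrix and follow
the effect on the Chern classes.

For $t\in U\cap T$, the torus $T/Z$ acts freely on $R_t$, so
$$
F_t=R_t/T
$$
is a closed manifold. By Lemma \ref{form}, $\omega$ descends to a
$2$-form $\omega_t$ on $F_t$. If the eigenvalues of $t$ are distinct,
then the centralizer of $t$ in $\fg$ is $\ft$, so $\omega_t$ is
nondegenerate. We write $m=r(r-1)/2$ for the complex dimension of the
flag manifold $G/T$.

\begin{prop}\label{flag}
Suppose $t\in U\cap T$ has distinct eigenvalues and is sufficiently
close to $\zeta$. Then there are an almost complex structure $J$ on
$F_t$ and a fiber bundle $p:F_t\to M$, with oriented fibers
diffeomorphic to $G/T$, such that
\newline
(a) $\omega_t(v,Jv)>0$ for all nonzero $v\in TF_t$;
\newline
(b) $p_*c_{i+m}(F_t,J)=r!\,c_i(M)$ for all $i$, where $p_*$ is
integration along the fibers.
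\end{prop}

\begin{proof}
The projection $p:F_\zeta=R_\zeta/T\to R_\zeta/G=M$ is a fiber bundle
with fiber $G/T$, and $\omega_\zeta=p^*\omega_M$. By Lemma \ref{smooth},
the $F_t$ are the fibers of a proper submersion
$$
\mu^{-1}(U\cap T)/T\lra U\cap T .
$$
Ehresmann's theorem trivializes this family near $\zeta$. We may thus
identify the nearby $F_t$ with $F=F_\zeta$ and regard the $\omega_t$ as
forms on $F$. They depend continuously on $t$ by Lemma \ref{form}(b).

Choose a subbundle $H\subset TF$ complementary to $\ker dp$. Through
$H\cong p^*TM$ it acquires a complex structure $J_H$. By
\eqref{positive}, the inequality
$$
\omega_t(v,J_Hv)>0\qquad\text{for all nonzero } v\in H
$$
holds at $t=\zeta$. The unit sphere bundle of $H$ is compact, so it
holds for all $t$ near $\zeta$.

Fix such a $t$ with distinct eigenvalues. Then $\omega_t$ is
nondegenerate both on $H$ and on $TF$. Hence $TF=H\oplus N$, where $N$
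is the $\omega_t$-orthogonal complement of $H$, and $\omega_t$ is
nondegenerate on $N$. Like every symplectic vector bundle, $N$ has a
complex structure $J_N$ with $\omega_t(v,J_Nv)>0$ for $v\ne0$. Since $H$
and $N$ are orthogonal, $J=J_H\oplus J_N$ satisfies (a).

As real bundles, $N\cong TF/H\cong\ker dp$. We orient the fibers of $p$
by this isomorphism. Then $N$ has complex rank $m$, and $c_m(N)$
restricts to the Euler class of each fiber. Therefore
$p_*c_m(N)=\chi(G/T)=r!$, while $p_*c_j(N)=0$ for $j<m$ for reasons of
degree. The projection formula gives
$$
p_*c(F,J)=p_*\bigl(p^*c(M)\cdot c(N)\bigr)=r!\,c(M),
$$
which is (b).
\end{proof}

\section{Twist vector fields}

We now construct the sections. We first describe them at a single
representation, and then pass to a space on which they are globally
defined.

\subsection{Twist vectors}

Let $\rho=(A_i,B_i)_i\in X$, and let $s=(s_1,\dots,s_g)\in\fg^g$ be such
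that $s_i$ commutes with $A_i$ for each $i$. The \emph{twist vector}
$\tau(s)\in T_\rho X$ is the velocity at $\epsilon=0$ of the path
$$
\rho_\epsilon=\bigl(A_i,\,B_i\exp(\epsilon s_i)\bigr)_{i=1,\dots,g}.
$$

\begin{lemm}\label{twist}
The map $s\mapsto\tau(s)$ is linear and injective. Its image lies in
$K_\rho$ and is isotropic for $\omega$.
\end{lemm}

\begin{proof}
The first claim is clear, because the velocity of the path is
$(0,B_is_i)_i$. Since $\exp(\epsilon s_i)$ commutes with $A_i$, each of
the $g$ commutators is constant along the path. In particular
$u=\tau(s)$ lies in $K_\rho$.

Let $k=4(i-1)$. The matrices $\rho_\epsilon(w_k)$,
$\rho_\epsilon(w_{k+1})$ and $\rho_\epsilon(w_{k+4})$ do not depend on
$\epsilon$, and
$\rho_\epsilon(w_{k+3})=\rho_\epsilon(w_{k+2})A_i^{-1}$. Hence the
values of $u$ at $w_k,\dots,w_{k+4}$ have the form
$$
0,\quad 0,\quad \xi_i,\quad \xi_i,\quad 0 .
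$$
A second twist vector $v$ has values $0,0,\eta_i,\eta_i,0$. Formula
\eqref{area} gives
$\omega(u,v)=\frac12\sum_i
\bigl(\langle\xi_i,\eta_i\rangle-\langle\xi_i,\eta_i\rangle\bigr)=0$.
\end{proof}

\subsection{Choosing the eigenlines}

Consider the Weyl map
$$
\hat G=G/T\times T\lra G,\qquad (hT,D)\longmapsto hDh^{-1}.
$$
A point of $\hat G$ is a unitary matrix together with an ordered
decomposition of $\CC^r$ into orthogonal eigenlines. The map is
equivariant when $G$ acts on $G/T$ by left translation and on itself by
conjugation. For suitable orientations it has degree $r!$; this is the
classical fact behind the Weyl integration formula \cite[IV.1]{BtD}.
Applying the Weyl map to each $A_i$, we obtain a $G$-equivariant map of
closed oriented manifolds
$$
q:\hat X=(\hat G\times G)^g\lra (G\times G)^g=X
$$
of degree $(r!)^g$. For $t\in U\cap T$ we put
$$
\hat R_t=q^{-1}(R_t),\qquad \hat F_t=\hat R_t/T,
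$$
and we let $q_t:\hat F_t\to F_t$ be the induced map. We call $t$
\emph{generic} if it has distinct eigenvalues and is a regular value of
$\mu\circ q:\hat X\to SU(r)$.

\begin{lemm}\label{degree}
There are generic $t\in U\cap T$ arbitrarily close to $\zeta$. For
generic $t$, the space $\hat F_t$ is a closed manifold and
$q_t^*:H^*(F_t;\QQ)\to H^*(\hat F_t;\QQ)$ is injective.
\end{lemm}

\begin{proof}
By Sard's theorem, the regular values of $\mu\circ q$ with distinct
eigenvalues are dense in $SU(r)$. They form a set invariant under
conjugation, and conjugation preserves the distance to the scalar
$\zeta$. Diagonalizing them proves the first claim.

Let $t$ be generic. Then $\hat R_t$ is a closed submanifold of $\hat X$.
The group $T/Z$ acts freely on it, because it acts freely on $R_t$. So
$\hat F_t$ is a closed manifold. For $x\in\hat R_t$ and $\rho=q(x)$, the
tangent spaces to the $T$-orbits give filtrations
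$$
\ft/\fz\subset T_x\hat R_t\subset T_x\hat X,\qquad
\ft/\fz\subset T_\rho R_t\subset T_\rho X .
$$
The middle quotients are the tangent spaces of $\hat F_t$ and $F_t$, and
both top quotients are the tangent space of $SU(r)$ at $t$. Fix
orientations of $\ft/\fz$ and $SU(r)$. As $T$ is connected, the
filtrations then orient $\hat F_t$ and $F_t$.

The derivative $dq$ respects the filtrations. It induces $dq_t$ on the
middle quotient and the identity on the two outer pieces. Moreover
$q^{-1}(\rho)$ maps bijectively onto $q_t^{-1}([\rho])$, by freeness of
the action. So if $[\rho]$ is a regular value of $q_t$, then $\rho$ is a
regular value of $q$, and their preimages correspond with the same
signs. Thus $q_t$ has degree $(r!)^g$ over every component of $F_t$. It
follows that $q_{t*}q_t^*$ is multiplication by $(r!)^g$, and $q_t^*$ is
injective over $\QQ$.
\end{proof}

\subsection{The sections}

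In the next statement $\CC^k$ denotes the trivial bundle of rank $k$.

\begin{prop}\label{sections}
Let $t$ be generic, and let $J$ be an almost complex structure on $F_t$
such that $\omega_t(v,Jv)>0$ for all $v\ne0$. Then there is a fiberwise
injective map of complex vector bundles on $\hat F_t$
$$
\CC^{gr}\lra q_t^*(TF_t,J)\oplus\CC^{r-1}.
$$
\end{prop}

\begin{proof}
A point $x\in\hat R_t$ consists of a representation
$\rho=(A_i,B_i)_i\in R_t$ and, for each $i$, ordered orthogonal
eigenlines of $A_i$. Let $P_{i1},\dots,P_{ir}$ be the orthogonal
projections onto these lines. They commute with $A_i$, are linearly
independent, and depend smoothly and equivariantly on $x$. For
$\lambda=(\lambda_{ij})\in\RR^{gr}$ define
$$
\sigma_x(\lambda)=\tau(s_1,\dots,s_g),\qquad\text{where}\quad
s_i=\ii\sum_{j=1}^r\lambda_{ij}P_{ij}.
$$
By Lemma \ref{twist}, $\sigma_x:\RR^{gr}\to K_\rho=T_\rho R_t$ is
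injective and has isotropic image. For fixed $\lambda$, the map
$x\mapsto\sigma_x(\lambda)$ from $\hat R_t$ to $TR_t$ is
$T$-equivariant.

A $T$-invariant metric on $R_t$ splits off the orbit directions:
$$
T_\rho R_t\cong T_{[\rho]}F_t\oplus\ft/\fz .
$$
Because $T$ is abelian, it acts trivially on $\ft/\fz\cong\RR^{r-1}$.
Hence $\sigma$ descends to a fiberwise injective map of real vector
bundles on $\hat F_t$
$$
(e,\theta):\RR^{gr}\lra q_t^*TF_t\oplus\RR^{r-1},
$$
and $\omega_t(e(\lambda),e(\lambda'))=0$ for all $\lambda,\lambda'$. We
claim that its complex linear extension
$$
\lambda+\ii\lambda'\longmapsto
\bigl(e(\lambda)+Je(\lambda'),\ \theta(\lambda)+\ii\theta(\lambda')\bigr)
$$
is also fiberwise injective. Suppose the right side is zero at some
point. Then $\theta(\lambda)=\theta(\lambda')=0$ and
$Je(\lambda')=-e(\lambda)$, so that
$$
\omega_t\bigl(e(\lambda'),Je(\lambda')\bigr)
=-\omega_t\bigl(e(\lambda'),e(\lambda)\bigr)=0 .
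$$
This forces $e(\lambda')=0$, and then $e(\lambda)=0$. Since $(e,\theta)$
is injective, $\lambda=\lambda'=0$.
\end{proof}

\section{The vanishing theorem}

It remains to count ranks.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{degree} we can choose a generic $t$ so close to $\zeta$
that Proposition \ref{flag} applies. Let $J$ and $p$ be as in that
proposition. The bundle $(TF_t,J)$ has complex rank $r^2(g-1)+1+m$. By
Proposition \ref{sections},
$$
q_t^*(TF_t,J)\oplus\CC^{r-1}\cong Q\oplus\CC^{gr}
$$
for a complex vector bundle $Q$ on $\hat F_t$ of rank
$$
r^2(g-1)+1+m+(r-1)-gr=r(r-1)(g-1)+m .
$$

Let $i>r(r-1)(g-1)$. Then $i+m$ exceeds the rank of $Q$, so
$$
q_t^*c_{i+m}(F_t,J)=c_{i+m}(Q)=0 .
$$
Lemma \ref{degree} shows that $c_{i+m}(F_t,J)=0$ in rational cohomology.
Proposition \ref{flag}(b) now gives
$$
r!\,c_i(M)=p_*c_{i+m}(F_t,J)=0\qquad\text{in } H^{2i}(M;\QQ).
$$
Finally, Atiyah and Bott proved that $H^*(M;\ZZ)$ has no torsion when
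$r$ and $d$ are coprime \cite[\S9]{AB}. Hence $c_i(M)=0$ in integral
cohomology as well.
\end{proof}

\end{document}
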